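\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{On recognizing graphs with tree-breadth one: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph has \emph{tree-breadth} at most one if it has a tree decomposition in which every bag lies in the closed neighbourhood of a vertex.
Ducoffe, Legay and Nisse proved, through a long case analysis, that this property can be tested in quadratic time on planar graphs.
We give a short proof of their theorem.
One extremal argument shows that, in a planar graph without clique-separators, the bags can be taken to be \emph{entire} closed neighbourhoods.
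A single deletion rule, due to Leitert and Dragan, then decides the problem, and we implement it in quadratic time.
The same proof covers $K_{3,3}$-minor-free graphs and triangle-free graphs.
We also derive the NP-hardness of tree-breadth, path-breadth, tree-length and path-length from one short reduction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Context.}
The bags of a tree decomposition can be measured by the distances between their vertices.
Minimizing the largest diameter of a bag gives the \emph{tree-length} of a graph~\cite{DG07}, and minimizing the largest radius gives its \emph{tree-breadth}~\cite{DK14}.
Restricting the tree to be a path gives \emph{path-length} and \emph{path-breadth}.
Graphs with tree-length one are the chordal graphs, which are easy to recognize.
Graphs with tree-breadth one are much less rigid, because a bag may be any subset of a closed neighbourhood.
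Even in a planar graph, this can leave exponentially many candidate bags.

\paragraph{Related work.}
The complexity of these parameters was studied by Ducoffe, Legay and Nisse in~\cite{DLN16}.

{\it Planar and bipartite graphs.}
The main result of~\cite{DLN16}, proved in its Section~5, is a quadratic-time algorithm that recognizes planar graphs with tree-breadth one.
After splitting the graph along its clique-separators, that algorithm looks for one of three types of ``leaf-vertices''.
It then deletes a vertex, adds edges or contracts edges, according to a nested case distinction.
Each operation needs its own proof that it preserves planarity, the absence of clique-separators, and the answer.
Bipartite graphs are handled in~\cite{DLN16} by a separate algorithm.
The journal version~\cite{DLN20} extends polynomial-time recognition to $K_{3,3}$-minor-free graphs and triangle-free graphs, so we claim no priority for these classes.
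Only the abstract of~\cite{DLN20} was available to us, and our comparisons of proofs refer to~\cite{DLN16}.

{\it Strong tree-breadth.}
Leitert and Dragan~\cite{LD16} considered tree decompositions whose bags are entire balls of radius $\rho$.
Deciding whether one exists is NP-complete, even for $\rho=1$.
However, when one exists, they find a tree decomposition of breadth $\rho$ in ${\cal O}(n^2m)$ time, by discarding vertices that lack a ``potential partner''.

{\it Hardness.}
Lokshtanov~\cite{Lok10} proved that deciding tree-length at most two is NP-complete.
The same is proved in~\cite{DLN16} for path-length two and path-breadth one, by a reduction from Betweenness, and for tree-breadth one, by a longer reduction from a restricted form of Chordal Sandwich.

\paragraph{Our contributions.}
Our purpose is a short proof of the following theorem, whose planar case is the main result of~\cite{DLN16}.
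Here $n$ and $m$ are the numbers of vertices and edges.

\begin{theorem}\label{thm:main}
Whether a planar graph has tree-breadth at most one can be decided in ${\cal O}(n^2)$ time.
More generally, this can be decided in ${\cal O}(nm)$ time for every graph that is $K_{3,3}$-minor-free or triangle-free.
\end{theorem}

The key step is Theorem~\ref{thm:full}.
It states that if such a graph has tree-breadth one and no clique-separator, then it has a tree decomposition whose bags are closed neighbourhoods.
This was shown for bipartite graphs in~\cite[Section~4.3]{DLN16}.
It leaves only $n$ candidate bags, and it replaces the leaf-vertices, the graph modifications and all reasoning about plane embeddings.
The deletion rule of~\cite{LD16} then applies.
We prove its correctness in full, and we save a factor $n$ in its running time on our graphs.
Apart from textbook facts, the only result used without proof is Tarjan's decomposition by clique-separators~\cite{Tar85}.
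The algorithm of~\cite{DLN16} starts with such a decomposition too.

As a complement, we replace both reductions of~\cite{DLN16} with a single one, which treats all four parameters at once (Theorem~\ref{thm:gap}).

\medskip
Section~\ref{sec:def} fixes the notation.
Section~\ref{sec:hard} contains the reduction and is not used afterwards.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:general} and~\ref{sec:planar}.

\section{Definitions and preliminary results}
\label{sec:def}

Input graphs are finite, simple and connected.
Let $G=(V,E)$ be a graph.
For $C\subseteq V$, we write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$, and $N[C]=C\cup N(C)$.
For a single vertex we write $N(v)$ and $N[v]$.
A set $X$ is \emph{dominated} if $X\subseteq N[v]$ for some $v\in V$.
Connected components are identified with their vertex sets.
The graph $G$ is \emph{prime} if there is no clique $K$ such that $G\setminus K$ has two or more components.

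\paragraph{Tree decompositions.}
A \emph{tree decomposition} $(T,{\cal X})$ of $G$ assigns a \emph{bag} $X_t\subseteq V$ to each node $t$ of a tree $T$, subject to two conditions.
Each edge of $G$ lies in a bag, and for each vertex $v$ the nodes whose bags contain $v$ form a nonempty subtree $T_v$.
It is a \emph{path decomposition} if $T$ is a path.
We use three standard facts (see~\cite[Chapter~12]{Die}).
\begin{itemize}
\item Each clique lies in a bag.
\item If $G[C]$ is connected, then the nodes whose bags meet $C$ form a subtree $T_C$.
\item If $st$ is an edge of $T$, then $X_s\cap X_t$ separates any two vertices outside $X_s \cap X_t$ that occur in bags on opposite sides of $st$.
\end{itemize}

\begin{lemma}\label{lem:gate}
Let $G[C]$ be connected, and let $P$ be a subtree of $T$ disjoint from $T_C$.
Then some bag meets $C$ and contains all the vertices of $N(C)$ that occur in bags of $P$.
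\end{lemma}

\begin{proof}
Let $t$ be the node of $T_C$ nearest to $P$.
If $u\in N(C)$ occurs in a bag of $P$, then the subtree $T_u$ meets both $P$ and $T_C$, so it contains $t$.
\end{proof}

\paragraph{Length and breadth.}
A decomposition has \emph{length} at most $k$ if any two vertices in a common bag are at distance at most $k$ in $G$.
It has \emph{breadth} at most $k$ if each bag lies in a ball of radius $k$ of $G$.
The least length and the least breadth of a tree decomposition of $G$ are denoted by $tl(G)$ and $tb(G)$.
For path decompositions they are denoted by $pl(G)$ and $pb(G)$.
The definitions give
\begin{equation}\label{eq:ineq}
tl(G)\le 2\,tb(G)\le 2\,pb(G) \qquad\text{and}\qquad tl(G)\le pl(G)\le 2\,pb(G).
\end{equation}
Note that $tb(G)\le 1$ if and only if $G$ has a tree decomposition whose bags are all dominated.
As in~\cite{DLN16}, we speak of a \emph{star-decomposition} when each bag is dominated by one of its own vertices.

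\section{Intractability results}
\label{sec:hard}

\begin{theorem}\label{thm:gap}
It is NP-hard to distinguish graphs with $pb(G)\le 1$ from graphs with $tl(G)\ge 3$.
Consequently, each of the properties $tb(G)\le1$, $pb(G)\le1$, $tl(G)\le2$ and $pl(G)\le2$ is NP-complete to decide.
\end{theorem}

We start from the following problem, which is NP-complete~\cite{Opa79}.

\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[Betweenness]\
\begin{description}
\item[Input:] a finite set of elements, and a list of triples $(i,j,k)$ of distinct elements.
\item[Question:] Can the elements be linearly ordered so that, in each triple, $j$ lies between $i$ and $k$?
\end{description}
\end{problem}
\end{minipage}}
\end{center}

Write $(ij|k)$ for the \emph{constraint} that $k$ does not lie between $i$ and $j$.
We replace each triple $(i,j,k)$ with the equivalent pair of constraints $(ij|k)$ and $(jk|i)$.

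In the construction below, the connectors and the clique of dominators are adapted from~\cite[Section~3.1]{DLN16}.
We use two further cliques to single out a path of the decomposition tree, as in the hardness proof for tree-width~\cite{ACP87}.
The role of the paths $P_k$ is to force every element onto that path of the tree.

\begin{definition}\label{def:reduction}
The graph $G$ of an instance is built as follows.
\begin{itemize}
\item For each element $k$, take a path $P_k$ with five edges.
Call its ends $p_k,q_k$, its set of four inner vertices $I_k$, and fix a vertex $x_k\in I_k$.
Make the vertices $p_k$ a clique $L$, and the vertices $q_k$ a clique $R$.
\item For each constraint $\tau=(ij|k)$, add two \emph{connectors} $a_\tau,b_\tau$ and the path $(x_i,a_\tau,b_\tau,x_j)$.
\item For each element $k$ and each edge $e$ of $P_k$, add a vertex $u_e$.
Join it to both ends of $e$, to $p_i$ and $q_i$ for all $i\ne k$, and to the connectors of all constraints whose last entry is not $k$.
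Let $U_k$ be the set of these five vertices, and make $U=\bigcup_k U_k$ a clique.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:yes}
If some order satisfies all the constraints, then $pb(G)\le1$.
\end{lemma}

\begin{proof}
Name the elements $1,2,\dots$ in that order.
List the edges of $P_1,P_2,\dots$ in turn, going along each $P_k$ from $p_k$ to $q_k$.
To an edge $e$ of $P_k$ assign the bag
\[
X_e=U\cup e\cup\{q_i \mid i<k\}\cup\{p_i \mid i>k\}\cup\{a_\tau,b_\tau \mid \tau=(ij|l),\ \min(i,j)\le k\le\max(i,j)\}.
\]
Each vertex occurs in a nonempty interval of bags.
Every bag contains $U$, the first contains $L$, and the last contains $R$.
The connectors of $(ij|l)$ belong to all the bags assigned to $P_i$ and $P_j$.
Hence every edge is covered, and this is a path decomposition.
A constraint $(ij|l)$ that contributes to $X_e$ has $l\neq k$, because the order satisfies it.
Thus $X_e\subseteq N[u_e]$.
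\end{proof}

\begin{lemma}\label{lem:no}
If $tl(G)\le2$, then some order satisfies all the constraints.
\end{lemma}

\begin{proof}
The set $N[I_k]$ consists of $V(P_k)$, $U_k$ and the connectors adjacent to $x_k$.
We deduce two facts.
\begin{enumerate}[label=(\alph*)]
\item \emph{No vertex of $I_k$ is within distance two of both $p_k$ and $q_k$.}
Indeed, $P_k$ is an induced path with five edges, its ends are adjacent to no connector, and each vertex of $U_k$ has only two neighbours on $P_k$, which are consecutive.
\item \emph{For $\tau=(ij|k)$, the connected set $Q_\tau=I_i\cup\{a_\tau,b_\tau\}\cup I_j$ is at distance at least three from $I_k$.}
Indeed, each of $N[I_i]$, $N[I_j]$, $N[a_\tau]$ and $N[b_\tau]$ is disjoint from $N[I_k]$.
\end{enumerate}
Take a tree decomposition of length at most two, and let $P$ be a path of its tree from a bag containing $L$ to a bag containing $R$.
If $T_{I_k}$ were disjoint from $P$, Lemma~\ref{lem:gate} would give a bag containing $p_k$, $q_k$ and a vertex of $I_k$, contrary to (a).
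So we can choose a node $t_k$ in $P\cap T_{I_k}$ for each $k$.

Order the elements by the positions of the nodes $t_k$ on $P$, breaking ties arbitrarily.
If $\tau=(ij|k)$ is violated, then $t_k$ lies on the path from $t_i$ to $t_j$, and hence in $T_{Q_\tau}$.
Its bag meets both $I_k$ and $Q_\tau$, contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The construction takes polynomial time, so Lemmas~\ref{lem:yes} and~\ref{lem:no} give the first statement.
By~\eqref{eq:ineq}, all four properties hold when $pb(G)\le1$, and all four fail when $tl(G)\ge3$.
They are in NP, because merging nested adjacent bags leaves a decomposition with at most $n$ bags.
\end{proof}

The other hardness results of~\cite{DLN16} follow as well.
Unless P${}={}$NP, the gap excludes approximation ratios below $2$ for the two breadths, and below $3/2$ for the two lengths.
Since $u_e\in X_e$, it is also NP-hard to decide whether a graph has a star-decomposition, or one whose tree is a path.
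These are the $1$-good tree and path decompositions considered in~\cite{DLN16}.

\section{General properties of graphs with tree-breadth one}
\label{sec:general}

The two lemmas of this section hold for all graphs.

\subsection{Reduction to prime graphs}

Suppose that $V=A\cup B$, that $A\cap B$ is a clique, and that $A\setminus B$ and $B\setminus A$ are nonempty with no edge between them.
To \emph{split} $G$ is to replace it with the connected graphs $G[A]$ and $G[B]$.
The following observation also appears in~\cite{DLN16}.

\begin{lemma}\label{lem:split}
For such a split, $tb(G)\le1$ if and only if $tb(G[A])\le1$ and $tb(G[B])\le1$.
\end{lemma}

\begin{proof}
Take a tree decomposition of $G$ with dominated bags, and intersect each bag $X\subseteq N[v]$ with $A$.
If $v\in A$, then $v$ dominates $X\cap A$ in $G[A]$.
Otherwise $X\cap A$ lies in the nonempty clique $A\cap B$, and any vertex of that clique dominates it.
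Thus $tb(G[A])\le1$, and likewise for $B$.
Conversely, given decompositions of $G[A]$ and $G[B]$, choose in each a bag containing the clique $A\cap B$, and join these two bags by an edge.
\end{proof}

\begin{theorem}[Tarjan~\cite{Tar85}]\label{thm:tarjan}
In ${\cal O}(nm)$ time, one can perform fewer than $n$ successive splits that turn a connected graph into a family of prime graphs, called its \emph{atoms}.
\end{theorem}

\subsection{Partners and closed sets}

The next definition and lemma restate, for radius one, the method of Leitert and Dragan~\cite{LD16}.

\begin{definition}\label{def:closed}
A \emph{partner} of a set $C\subseteq V$ is a vertex $w\in N[C]$ such that $N(C)\subseteq N[w]$.
A set $D\subseteq V$ is \emph{closed} if, for every $v\in D$, every component of $G\setminus N[v]$ has a partner in $D$.
\end{definition}

\begin{lemma}\label{lem:closed}
Let $G$ be a connected graph.
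\begin{enumerate}[label=(\roman*)]
\item If $G$ has a tree decomposition whose bags are the sets $N[v]$, $v\in D$, then $D$ is closed.
\item If $G$ has a nonempty closed set $D$, then $G$ has a star-decomposition, and so $tb(G)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X_s=N[v]$ be a bag and let $C$ be a component of $G\setminus N[v]$.
Then $X_s$ avoids $C$ and contains $N(C)$.
By Lemma~\ref{lem:gate} with $P=\{s\}$, some bag $N[w]$ with $w\in D$ meets $C$ and contains $N(C)$.
This vertex $w$ is a partner of $C$.

(ii) Let $C$ be either $V$ or a component of $G\setminus N[v]$ for some $v\in D$.
We show by induction on $|C|$ that $G[N[C]]$ has a star-decomposition with a root bag containing $N(C)$.
The case $C=V$ is the assertion.

Choose a partner $w\in D$ of $C$; when $C=V$, any vertex of $D$ will do.
Put $X=N[w]\cap N[C]$.
This set contains $w$ and $N(C)$, and it meets $C$.
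Let $C_1,\dots,C_k$ be the components of $G[C\setminus X]$, where possibly $k=0$.
Each $C_i$ avoids $N[w]$ and satisfies $N(C_i)\subseteq X\subseteq N[w]$.
So $C_i$ is a component of $G\setminus N[w]$, and it is smaller than $C$.

Take the decompositions of the graphs $G[N[C_i]]$ given by induction, and join their roots to a new root with bag $X$.
Every vertex and every edge of $G[N[C]]$ lies in $X$ or in some $N[C_i]$.
A vertex of $C_i$ occurs only in the $i$th decomposition.
A vertex of $X$ that occurs in the $i$th decomposition belongs to $N(C_i)$, and hence to its root bag.
We have therefore obtained the required star-decomposition.
\end{proof}

\section{Algorithm for planar graphs}
\label{sec:planar}

Throughout this section, $G$ is $K_{3,3}$-minor-free or triangle-free.
This includes planar graphs and bipartite graphs, and it is inherited by the atoms of $G$.

\subsection{The algorithm}

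\begin{enumerate}[label=Step \arabic*., leftmargin=*]
\item Split $G$ into atoms.
\item For each atom $H$, start with $D=V(H)$.
While there is a vertex $v\in D$ such that some component of $H\setminus N[v]$ has no partner in $D$, remove $v$ from $D$.
Neighbourhoods and partners are taken in $H$, which is never modified.
\item Answer that $tb(G)\le1$ if and only if the final set $D$ is nonempty for every atom.
\end{enumerate}

\subsection{Structure of prime graphs with tree-breadth one}

The next theorem is the only structural result that we need.
Its proof ends by forming a $K_{3,3}$-minor from a separator, its two sides and a vertex dominating it, a device also used in~\cite[Section~5.2]{DLN16}.

\begin{theorem}\label{thm:full}
Let $G$ be prime, and $K_{3,3}$-minor-free or triangle-free.
If $tb(G)\le1$, then $G$ has a tree decomposition in which every bag is the closed neighbourhood of a vertex.
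\end{theorem}

\begin{proof}
Among the tree decompositions with dominated bags, choose one with the fewest nodes and, subject to this, with $\sum_t|X_t|$ maximum.
Since adjacent bags can be merged,
\begin{equation}\label{eq:merge}
\text{the union of two adjacent bags is never dominated.}
\end{equation}
It follows that a vertex $v$ that dominates a bag $X_s$ belongs to $X_s$.
Otherwise, Lemma~\ref{lem:gate} with $C=\{v\}$ and $P=\{s\}$ gives another bag containing $X_s$.
The bag next to $s$ on the way to it then contains $X_s$ too, contrary to~\eqref{eq:merge}.

Let $X_s\subseteq N[v]$ be a bag, and suppose for a contradiction that there is a vertex $x\in N[v]\setminus X_s$.
Then $x\ne v$.
Let $t$ be the neighbour of $s$ on the way to a bag containing the edge $vx$.
We have $v\in X_t$ because $v\in X_s$.
We have $x\notin X_t$, since otherwise $x$ could be added to $X_s$, contrary to maximality.

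Let $w\in X_t$ dominate $X_t$.
By~\eqref{eq:merge}, there is a vertex $y\in X_s\setminus N[w]$.
In particular, $w\neq v$ and $y\notin X_t$.
As $v,w\in X_t$ and $x,y\notin X_t$, both $x$ and $y$ are neighbours of $v$ in $G\setminus w$.
They occur on opposite sides of the edge $st$, so $X_s\cap X_t$ separates them in $G$.
Hence we can choose an inclusion-minimal set
\[
M\subseteq (X_s\cap X_t)\setminus\{w\}
\]
that separates $x$ from $y$ in $G\setminus w$.
It contains their common neighbour $v$.

The set $M\cup\{w\}$ separates the prime graph $G$, so it contains two non-adjacent vertices $a,c$.
Since $v\in M\subseteq N[v]\cap N[w]$, each of $v,w$ is adjacent to all the other vertices of $M\cup\{w\}$.
Thus $a,c,v$ are three distinct vertices of $M$, and $\{a,v,w\}$ is a triangle.

Let $A$ and $B$ be the components of $G\setminus(M\cup\{w\})$ containing $x$ and $y$.
By minimality, every vertex of $M$ has a neighbour in $A$ and a neighbour in $B$.
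So $A,B,\{w\}$ and $\{a\},\{c\},\{v\}$ are the two sides of a $K_{3,3}$-minor.
The graph $G$ has both a triangle and a $K_{3,3}$-minor, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:char}
A prime graph that is $K_{3,3}$-minor-free or triangle-free has tree-breadth at most one if and only if it has a nonempty closed set.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:full} with Lemma~\ref{lem:closed}.
\end{proof}

\subsection{Correctness of the algorithm}

\begin{lemma}\label{lem:correct}
The algorithm answers positively if and only if $tb(G)\le1$.
\end{lemma}

\begin{proof}
Consider Step~2 on an atom $H$.
The final set $D$ is closed.
It also contains every closed set $D'$, because no vertex of $D'$ can be removed while $D'\subseteq D$.
By Corollary~\ref{cor:char}, it is nonempty exactly when $tb(H)\le1$.
By Lemma~\ref{lem:split}, this holds for all atoms exactly when $tb(G)\le1$.
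\end{proof}

\subsection{Complexity of the algorithm}

\begin{lemma}\label{lem:time}
On an atom $H$ with $n\ge2$ vertices and $m$ edges, Step~2 takes ${\cal O}(nm)$ time.
\end{lemma}

\begin{proof}
Build the adjacency matrix of $H$.
This takes ${\cal O}(n^2)$ time, which is ${\cal O}(nm)$ since $H$ is connected.

Fix a vertex $v$.
We list the partners of all the components $C$ of $H\setminus N[v]$ in ${\cal O}(m)$ time.
A graph search gives these components and the lists $N(C)\subseteq N(v)$.
We have $\sum_C|N(C)|\le m$, because each member of $N(C)$ has an edge to $C$.
For each $C$ and each $w\in N[C]$, scan $N(C)$ and stop at the first vertex outside $N[w]$, if there is one.
This decides whether $w$ is a partner of $C$ after at most $2+|N(w)\cap N(C)|$ look-ups.
\begin{itemize}
\item For $w\in C$, there are at most $2+\deg(w)$ look-ups.
The components are disjoint, so the total is ${\cal O}(m)$.
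\item For $w\in N(C)$, there are at most four look-ups, so the total is again ${\cal O}(m)$.
Indeed, three vertices of $N(w)\cap N(C)$ would form a $K_{3,3}$-minor with $\{v\},\{w\},C$, and any one of them would form a triangle with $v,w$.
\end{itemize}
Doing this for every $v$ lists, in ${\cal O}(nm)$ time, all the triples $(v,C,w)$ in which $w$ is a partner of the component $C$ of $H\setminus N[v]$.

For each pair $(v,C)$, keep a counter of the partners of $C$ that are still in $D$.
As soon as one of its counters is zero, $v$ is put in a queue for removal, at most once.
When a vertex $w$ is removed, decrease the counter of $(v,C)$ for each triple $(v,C,w)$, using a list of these triples stored at $w$.
Each triple is handled at most once, so all the removals take ${\cal O}(nm)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge2$.
The algorithm is correct by Lemma~\ref{lem:correct}, and Step~1 takes ${\cal O}(nm)$ time by Theorem~\ref{thm:tarjan}.
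Since $G$ contains no $K_6$, each split duplicates at most five vertices and ten edges.
So the atoms have at most $m+10n={\cal O}(m)$ edges altogether, and each has at most $n$ vertices.
By Lemma~\ref{lem:time}, Step~2 takes ${\cal O}(nm)$ time in total.
If $G$ is planar, then $m\le3n$, and the running time is ${\cal O}(n^2)$.
\end{proof}

When the answer is positive, a star-decomposition can be output within the same time bound.
In the recursion of Lemma~\ref{lem:closed}(ii), the sets $X\cap C$ are nonempty and pairwise disjoint.
Over all atoms, the recursion therefore creates at most $6n$ bags, each at the cost of one graph search.
Each split is then undone as in Lemma~\ref{lem:split}, by finding two bags that contain a given clique of size at most five.
With the bags stored as bit vectors, this takes ${\cal O}(n)$ time per split.

\section{Conclusion and open questions}
\label{sec:conclusion}

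In a prime planar graph, nothing is gained by allowing a bag to be a proper subset of a closed neighbourhood.
This is why tree-breadth one is easy to recognize on planar graphs.
We leave two questions.
First, can these graphs be recognized in linear time?
Our algorithm performs one graph search per vertex, so a further idea is needed.
Second, for fixed $t>3$, does a variant of Theorem~\ref{thm:full} give a polynomial family of candidate bags, and a similar deletion rule, for $K_{3,t}$-minor-free graphs?
This would cover graphs of bounded genus, one of the directions proposed in~\cite{DLN16}.

\end{document}
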